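\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathfrak A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title[Arbitrary algebraic polymorphisms]{The C*-algebra of an arbitrary algebraic polymorphism of a compact abelian group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the C*-algebra generated by $C(H)$ and the Markov operator of an arbitrary algebraic polymorphism of an infinite compact metrizable abelian group $H$. It is simple exactly when the polymorphism is totally nondeterministic and one of its two kernels is finite. It is then a Kirchberg algebra in the UCT class if the kernels have different orders. Otherwise it is classifiable, of real rank zero, and has a unique trace, whose range on $K_0$ we determine. We give a closed formula for the $K$-groups in terms of exterior powers, up to an extension whose class has order at most two. We also obtain a simplicity criterion and the same dichotomy for families of finite-to-one polymorphisms.
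\end{abstract}
\maketitle

\section{Introduction}

Throughout, $H$ is an infinite compact metrizable abelian group and $G$ is its dual. A closed subgroup $C\subset H\times H$ that projects onto both factors defines an algebraic polymorphism $\Pi$ of $H$ and a Markov operator $s_\Pi$ on $L^2H$, see \cite{SV}. Our object is the C*-algebra $\A_\Pi$ generated by $s_\Pi$ and the multiplication algebra $C(H)$. Dually, $\Pi$ is an isomorphism $\theta$ between two subgroups of $G$. Their indices $a$ and $b$, which may be infinite, are the orders of the kernels of the two projections $C\to H$.

Cuntz and Vershik \cite{CV} analysed $\A_\Pi$ for exact endomorphisms with finite kernel and for \emph{rational} polymorphisms. The latter are given by $\theta=\varphi\psi^{-1}$, where $\varphi,\psi$ are commuting and independent endomorphisms of $G$, each of them injective, exact and with finite cokernel. They proved that $\A_\Pi$ is then simple, that it is purely infinite or has a unique trace, and that its $K$-groups fit into an exact sequence. The maps in that sequence have to be found case by case, and the algebras with a trace are not classified there. Rationality is a real restriction even for $H=\T^2$, see section \ref{ex2}.

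Here we treat all algebraic polymorphisms. Recall that $\Pi$ is \emph{totally nondeterministic} if it does not induce an automorphism on any non-trivial quotient group of $H$. In section \ref{alg} we show that
\[
\A_\Pi\text{ is simple}\iff \Pi\text{ is totally nondeterministic and }\min(a,b)<\infty .
\]
In this case $\A_\Pi$ is given by generators and relations, is nuclear and satisfies the UCT. It is purely infinite if $a\ne b$.

Section \ref{K} is devoted to the $K$-theory of all these simple algebras. For finite $a,b$, let $E_n$ be the subgroup on which both $\theta^n$ and $\theta^{-n}$ are defined, let $\bar E_n$ be its image in $G\otimes\Q$, and put
\[
W^q=\bigcup_n\frac1{[G:E_n]}\Lambda^q\bar E_n\subset\Lambda^q(G\otimes\Q),\qquad \sigma_q=\frac ab\,\Lambda^q\theta:W^q\to W^q .
\]
We obtain exact sequences
\begin{equation}\label{main}
0\to\bigoplus_{q\equiv i\ (2)}\Coker(1-\sigma_q)\to K_i\A_\Pi\to\bigoplus_{q\not\equiv i\ (2)}\Ker(1-\sigma_q)\to0
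\end{equation}
and prove that their classes are annihilated by $2$. The group $G$ may have torsion and infinite rank. The sequences split in many cases, but we do not decide whether they always do. If one index is infinite, there is a different formula with no extension problem. As one consequence, every exact endomorphism of a totally disconnected $H$ with kernel of order $b<\infty$ gives the Cuntz algebra $\cO_b$.

In section \ref{fin} we take $a=b$. We show that $\A_\Pi$ has a unique trace, absorbs the Jiang--Su algebra $\mathcal Z$ and has real rank zero, and that the range of the trace on $K_0$ is $W^0$. Thus every simple $\A_\Pi$ is classified by its ordered $K$-theory. These results and formula (\ref{main}) go beyond \cite{CV} for rational polymorphisms too. Section \ref{fam} extends the structure theory, though not the $K$-theory, to families of polymorphisms.

Related work has mostly concerned endomorphisms. Simplicity for a single one goes back to Hirshberg \cite{Hi}, and Vieira \cite{Vi} treated infinite cokernels. Bruce and Li \cite{BL} developed a general theory for semigroups of injective endomorphisms. Their groupoids are purely infinite whenever they are minimal, so the simple algebras with a trace do not arise there. Formulas with exterior powers were found for dilation matrices in \cite{EHR}, for toral endomorphisms in \cite{CV}, and for self-similar actions of $\Z^n$ by Miller and Steinberg \cite{MS}. See also \cite{BKT} for endomorphisms of torsion-free groups of finite rank. The algebras in \cite{MS} also come from partially defined homomorphisms, but they are generated by isometries and in general differ from $\A_\Pi$. Elek and Tim\'ar \cite{ET} recently proved a general dichotomy for minimal amenable principal ample groupoids. Our groupoids have isotropy, and we do not use their theorem.

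The scheme of section \ref{alg}, with universal relations and compression by a small projection, is that of \cite{CV}. Section \ref{fam} adapts ideas of \cite{BL}. Other borrowed arguments are credited where they occur.

\section{Algebraic polymorphisms as partial isomorphisms}

Since $C$ projects onto both factors, its annihilator in $G\oplus G$ meets both axes trivially. It is therefore of the form $\{(-\theta x,x):x\in G_1\}$ for an isomorphism $\theta:G_1\to G_{-1}$ between subgroups of $G$. Every such isomorphism occurs. We set
\[
a=[G:G_1],\qquad b=[G:G_{-1}].
\]
The Markov operator is $s_\Pi=v_1^*v_2$, where $v_i:L^2H\to L^2C$ are the isometries induced by the projections. Orthogonality of characters on $C$ shows that, on $\ell^2G$,
\[
s_\Pi\xi_x=\xi_{\theta x}\quad(x\in G_1),\qquad s_\Pi\xi_x=0\quad(x\notin G_1).
\]
The algebra $C(H)$ is generated by the translations $u_g\xi_x=\xi_{g+x}$.

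For $k\in\Z$ let $G_k$ be the domain of the partial map $\theta^k$. By an \emph{interval} we always mean a set $I=[-m,n]\subset\Z$ with $m,n\geq0$. We put $G_I=G_{-m}\cap G_n$. Then
\[
G_I\cap G_J=G_{I\cup J},\qquad \theta^kG_I=G_{I-k}\quad(k\in I).
\]
The group $G_\infty=\bigcap_kG_k$ is the largest subgroup on which $\theta$ restricts to an automorphism. Hence $\Pi$ is totally nondeterministic if and only if $G_\infty=0$. In that case $\theta^k$ has no non-zero fixed point for $k\ne0$.

If $a<\infty$, then by induction $G_n$ has finite index for all $n\ge0$. In particular every $G_{[-m,n]}\cong G_{m+n}$ is infinite. If $b$ is finite too, then all $G_I$ have finite index, and
\begin{equation}\label{index}
[G:\theta E]=\frac ba\,[G:E]\qquad\text{for }E\subset G_1\text{ of finite index.}
\end{equation}

\begin{lemma}\label{ind}
Let $a<\infty$.
\begin{itemize}
\item[(a)] If $b=\infty$ and $I\subset J$, then $[G_I:G_J]$ is finite if and only if $I$ and $J$ have the same left endpoint.
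\item[(b)] If $b<\infty$, there are integers $a_\infty,b_\infty$ with $a_\infty/b_\infty=a/b$ and the following property. For every sufficiently long $I$, adding one point to $I$ on the right multiplies $[G:G_I]$ by $a_\infty$, and adding one on the left multiplies it by $b_\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Moving the right endpoint intersects $G_I$ with a subgroup of finite index. If $I=[-m,n]$ and $-m-1\in J$, then $\theta^{-m}G_I=G_{m+n}$ has finite index in $G$, while $\theta^{-m}G_J\subset G_{-1}$ does not.

(b) Applying $\theta^n$, we see that $[G_n:G_{n+1}]$ is the order of the image of $G_{-n}$ in $G/G_1$. It decreases to an eventual value $a_\infty$. Now use $[G:G_{[-m,n]}]=(b/a)^m[G:G_{m+n}]$, which follows from (\ref{index}).
\end{proof}

\section{The C*-algebra of an algebraic polymorphism}\label{alg}

We begin with the two obstructions to simplicity.

\begin{proposition}\label{nec}
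If $G_\infty\ne0$ or $a=b=\infty$, then $\A_\Pi$ is not simple.
\end{proposition}

\begin{proof}
Write $s=s_\Pi$. Extend evaluation at $1\in H$ to a state of $\A_\Pi$, with GNS representation $\rho$. For $g\in G_\infty$ we have $u_gs=su_{\theta^{-1}g}$ and $u_gs^*=s^*u_{\theta g}$. So the vectors fixed by all $\rho(u_g)$, $g\in G_\infty$, form an invariant subspace. It contains the cyclic vector. Hence $\rho(u_g-1)=0$ for $g\in G_\infty$, and $\rho$ is not faithful if $G_\infty\neq0$.

Now let $a=b=\infty$. Applying an invariant mean of $G$ to $g\mapsto\langle x\xi_g,\xi_g\rangle$ defines a state of $\A_\Pi$. Cosets of $G_{\pm1}$ have mean zero. In the GNS representation $(\rho,\Omega)$, both $\rho(s)$ and $\rho(s^*)$ therefore vanish on the closed span of the $\rho(u_g)\Omega$. This span is thus invariant, hence the whole space. So $\rho(s)=0$, although $s\xi_0=\xi_0$.
\end{proof}

Replacing $\theta$ by $\theta^{-1}$ replaces $s_\Pi$ by its adjoint. \emph{Until the end of section \ref{fin} we therefore assume that $G_\infty=0$, $a<\infty$ and $a\le b$.}

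For an element $s$ of a unital C*-algebra and $n\ge0$ we write $s_n=s^n$ and $s_{-n}=s^{*n}$. We put $f_k=s_k^*s_k$ for $k\in\Z$.

\begin{definition}
$\A[\theta]$ is the universal unital C*-algebra with generators $s$ and $u_g$, $g\in G$, and the following relations.
\begin{itemize}
\item[R1] All powers of $s$ are partial isometries.
\item[R2] The $u_g$ form a unitary representation of $G$.
\item[R3] $su_g=u_{\theta g}s$ for $g\in G_1$.
\item[R4] $f_ku_gf_l=0$ whenever $g\notin G_k+G_l$.
\item[R5] $\sum_{g\in G/G_k}u_gf_ku_{-g}=1$ whenever $G_k$ has finite index.
\end{itemize}
\end{definition}

By R3, $s_ku_g=u_{\theta^kg}s_k$ for $g\in G_k$. So these $u_g$ commute with $f_k$, and R5 makes sense. The relations hold on $\ell^2G$, where $f_k$ is the projection onto $\ell^2G_k$. This gives a surjection $\pi:\A[\theta]\to\A_\Pi$.

If $v$, $w$ and $vw$ are partial isometries, then $v^*v$ commutes with $ww^*$. Moreover $f_k$ decreases as $k$ moves away from $0$. Hence all $f_k$ commute by R1. Put $e_I=f_{-m}f_n$ for $I=[-m,n]$. Then
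\begin{equation}\label{shift}
s_ke_I=e_{I-k}s_k,\qquad s_ls_ke_I=s_{k+l}e_I\qquad(k,\,k+l\in I).
\end{equation}
Indeed, for $n\ge1$ we have $se_Is^*=(sf_{-m}s^*)f_{n-1}ss^*=e_{I-1}$. Together with the symmetric identity for $s^*$, this gives the first formula by iteration. The second follows by cancelling factors $s^*s$ or $ss^*$ against projections that they dominate.

A \emph{cell} is a coset $X=x+G_I$, with $I$ regarded as part of the data. We put $p_X=u_xe_Iu_{-x}$, which does not depend on $x\in X$. A $J$-cell $Y$ \emph{refines} $X$ if $Y\subset X$ and $J\supset I$. A \emph{monomial of degree $k$} is an element
\[
v=u_ys_ke_Iu_{-x},\qquad k\in I .
\]
We also write $v$ for the map $z\mapsto y+\theta^k(z-x)$ on $x+G_I$. The base point can be changed, since $v=u_{v(z)}s_ke_Iu_{-z}$ for all $z\in x+G_I$. We call $v$ \emph{diagonal} if $k=0$ and $x=y$.

\begin{lemma}\label{mono}
\begin{itemize}
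\item[(a)] For an $I$-cell $X$ and a $J$-cell $Y$, the product $p_Xp_Y$ is $0$ if $X\cap Y=\emptyset$. Otherwise it is the projection of the $(I\cup J)$-cell $X\cap Y$.
\item[(b)] If $I\subset J$ and $[G_I:G_J]<\infty$, the projection of an $I$-cell is the sum of the projections of the $J$-cells refining it.
\item[(c)] The monomials span a dense $*$-subalgebra of $\A[\theta]$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If the cells meet, take a common base point. Disjoint cosets $x+G_k$ and $y+G_l$ have orthogonal projections by R4, so the projections of all such cosets commute. Now $X\cap Y$ is an intersection of four such cosets. The $G_k$ with $k$ of a fixed sign form a chain. So if $X\cap Y$ is empty, two of the four are disjoint.

(b) Multiply by R5 for each endpoint $k$ of $J$ that does not lie in $I$. Lemma \ref{ind}(a) ensures that R5 applies.

(c) Adjoints of monomials are monomials by (\ref{shift}). In a product $vv'$, either the domain of $v$ misses the range of $v'$, and $vv'=0$, or we can take a common point of the two as base point. Then we use $s_ke_I\,s_le_J=s_{k+l}e_{J\cup(I+l)}$.
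\end{proof}

Let $\cD$ be the commutative C*-algebra generated by the $p_X$. Let $B$ be generated by $\cD$ and the $u_g$. By Lemma \ref{mono}(c), $B$ is the fixed point algebra of the gauge action $s\mapsto\lambda s$, $u_g\mapsto u_g$, $\lambda\in\T$.

\begin{lemma}\label{exp}
\begin{itemize}
\item[(a)] For every linear combination $h$ of cell projections there is a cell $X$ with $hp_X=\lambda p_X$ and $|\lambda|=\|h\|$.
\item[(b)] We have $B\cong\cD\rtimes G$. There is a faithful conditional expectation $P:\A[\theta]\to\cD$ that annihilates all non-diagonal monomials.
\end{itemize}
\end{lemma}

\begin{proof}
(a) It suffices to show that every non-zero $q=p_X\prod_{i=1}^r(1-p_{Y_i})$ dominates a cell projection. We may assume that the $Y_i$ refine $X$. If $b<\infty$, then $q$ is a sum of cell projections by Lemma \ref{mono}(b).

Let $b=\infty$. Subdivide $X$ by Lemma \ref{mono}(b) and keep a piece on which $q$ is non-zero. In this way we may assume that all the intervals have the same right endpoint $n$. Let $[-m,n]$ be the interval of $X$. As $q\neq0$, the interval of each $Y_i$ contains $J=[-m-1,n]$. By Lemma \ref{ind}(a), $X$ contains infinitely many $J$-cells, so one of them misses all the $Y_i$.

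(b) By (a), $\pi$ is isometric on $\cD$. The composition $\cD\rtimes G\to B\to\mathcal L(\ell^2G)$ intertwines the faithful expectation onto $\cD$ with the passage to the diagonal of an operator. So it is injective. To obtain $P$, average over the gauge action and then apply the expectation $B\to\cD$.
\end{proof}

\begin{lemma}\label{pinch}
Given finitely many non-diagonal monomials $v_i$, every cell $X$ has a refinement $Y$ with $p_Yv_ip_Y=0$ for all $i$.
\end{lemma}

\begin{proof}
By successive refinement it is enough to treat one monomial $v$, say of degree $k$. The map $v$ has at most one fixed point and $X$ is infinite. Choose $z\in X$ that is not fixed, and put $Y=z+G_J$ with $J$ large. If $z$ is outside the domain of $v$, then $vp_Y=0$. Otherwise $v(z)-z\notin G_L$ for some interval $L$, because $G_\infty=0$. Once $J$ and $J-k$ both contain $L$, the cells $Y$ and $v(Y)=v(z)+G_{J-k}$ are disjoint. Then $p_Yvp_Y=p_Yp_{v(Y)}vp_Y=0$.
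\end{proof}

\begin{theorem}\label{simple}
The algebra $\A[\theta]$ is simple, and hence $\A[\theta]\cong\A_\Pi$. It is purely infinite if $a\ne b$.
\end{theorem}

\begin{proof}
Let $h\ge0$ with $\|P(h)\|=1$. Choose a self-adjoint linear combination $z$ of monomials with $\|h-z\|<1/4$. Then $\|P(z)\|>3/4$ and $P(z)\geq-1/4$. Lemmas \ref{exp} and \ref{pinch} give a cell projection $p$ with $pzp=\lambda p$ and $\lambda>3/4$. Thus $php\ge p/2$, and $p$ is equivalent to a projection in the hereditary subalgebra generated by $h$.

By (\ref{shift}), $p$ is equivalent to $f_n$, where $n$ is the length of its interval. We may assume $n\ge1$. By R5, $f_n$ is full. This proves simplicity.

Let $a<b$ and $J=[-1,n]$. The projection $f_n$ is equivalent to $e_{[-1,n-1]}$, which is a sum of $r=[G_{[-1,n-1]}:G_J]<\infty$ translates of $e_J$. On the other hand, $f_n$ dominates $[G_n:G_J]$ orthogonal translates of $e_J$. This number is infinite if $b=\infty$, and otherwise equals $rb/a>r$ by (\ref{index}). So $f_n$ is infinite, and every non-zero hereditary subalgebra contains an infinite projection.
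\end{proof}

Together with Proposition \ref{nec}, this is the simplicity criterion of the introduction. From now on we identify $\A[\theta]$ with $\A_\Pi$. Let $\cD_+$ be generated by the projections of the cosets of the $G_n$, $n\ge0$, and put $B_+=\cD_+\rtimes G\subset B$.

\begin{proposition}\label{pims}
If $b<\infty$, then $\A_\Pi$ is the Cuntz--Pimsner algebra of the imprimitivity $B$-bimodule $\mathcal X=\overline{\rm span}\,BsB$. If $b=\infty$, it is the Toeplitz--Pimsner algebra of the $B_+$-correspondence $\mathcal Y=\overline{\rm span}\,B_+sB_+$. In both cases $\A_\Pi$ is nuclear and satisfies the UCT.
\end{proposition}

\begin{proof}
We use the gauge-invariant uniqueness theorems \cite[Theorems 6.2 and 6.4]{Ka}. They concern an injective representation of a correspondence that admits a gauge action. It generates the Cuntz--Pimsner algebra if it is covariant. It generates the Toeplitz--Pimsner algebra if the coefficient algebra meets the image of the compact module operators trivially.

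For $b<\infty$, the ideals of $B$ spanned by $\mathcal X^*\mathcal X$ and $\mathcal X\mathcal X^*$ contain $f_1$ and $f_{-1}$ respectively. Both equal $B$ by R5. So $\mathcal X$ is an imprimitivity bimodule and its representation is covariant.

Let $b=\infty$. The product rule for monomials gives $s^*B_+s\subset B_+$, so $\mathcal Y$ is a correspondence. It also shows that $\mathcal Y\mathcal Y^*$ lies in the ideal $B'$ of $B$ spanned by the monomials of degree $0$ whose interval contains $-1$. Suppose that $0\ne x\in B_+\cap B'$. Then $P(x^*x)$ is a non-zero element of $\cD_+\cap\cD'$, where $\cD'$ is the ideal of $\cD$ generated by the translates of $f_{-1}$. The ideal $\cD_+\cap\cD'$ of $\cD_+$ then contains the projection of a coset of some $G_n$. By compactness this coset is covered by finitely many cosets of $G_{-1}$, contradicting $b=\infty$. Hence $B_+\cap B'=0$, as required.

The algebras $B$ (for $b<\infty$) and $B_+$ are inductive limits of matrix algebras over commutative algebras, see section \ref{K}. So they are nuclear and satisfy the UCT. Both properties pass to the two Pimsner algebras by \cite[Sections 7 and 8]{Ka} and \cite[Theorem 4.4]{P2}.
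\end{proof}

\section{Computation of the $K$-theory of $\A_\Pi$}\label{K}

Let $V=G\otimes\Q$. For a subgroup $E\subset G$ we denote by $T(E)$ its torsion subgroup and by $\bar E\cong E/T(E)$ its image in $V$. There is a natural isomorphism $K_*C^*\bar E\cong\Lambda\bar E$, the exterior algebra being graded by parity. This is standard for $\Z^n$ and passes to direct limits. We regard $\Lambda\bar E$ as a subgroup of $\Lambda V$. All these groups carry the discrete topology.

A character $\chi$ of $E$ defines a homomorphism $C^*E\to C^*\bar E$ by $u_g\mapsto\chi(g)u_{\bar g}$. Write $\hat x(\chi)\in\Lambda\bar E$ for the image of $x\in K_*C^*E$.

\begin{lemma}\label{KE}
The element $\hat x(\chi)$ depends only on $\chi|_{T(E)}$, and $x\mapsto\hat x$ is an isomorphism $K_*C^*E\cong C(\widehat{T(E)},\Lambda\bar E)$.
\end{lemma}

\begin{proof}
If $E$ is finitely generated, then $\hat E$ is a disjoint union of tori indexed by $\widehat{T(E)}$, and the claim follows from homotopy invariance. Both sides commute with increasing unions of groups.
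\end{proof}

Let $E$ have finite index in $G$. Then $B_E=C(G/E)\rtimes G$ is isomorphic to $M_{[G:E]}(C^*E)$. We identify $K_*B_E$ with $K_*C^*E$ through the corner belonging to the coset $E$. For $E'\subset E$ of finite index, the inclusion $B_E\subset B_{E'}$ then induces the transfer $t:K_*C^*E\to K_*C^*E'$.

The maps in the sequences of \cite{CV} are transfers of this kind. The identity that is proved for them there does not determine them when $G$ has torsion. The next lemma does.

\begin{lemma}\label{transfer}
For $\eta\in\widehat{T(E')}$, the value $\widehat{tx}(\eta)\in\Lambda V$ is $[E:E']$ times the mean of $\hat x$ over the characters of $T(E)$ that extend $\eta$.
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_r$ represent $E/E'$. The transfer is induced by the homomorphism $\mu:C^*E\to M_r(C^*E')$ for which $\mu(u_g)_{ij}$ is $u_{g+g_j-g_i}$ if $g+g_j-g_i\in E'$, and $0$ otherwise. In $M_r(C^*E)$, conjugation by ${\rm diag}(u_{g_i})$ turns $\mu(u_g)$ into $u_g$ times the matrix of translation by $g$ on $E/E'$. After a Fourier transform on $E/E'$ we get a unitary equivalence
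\begin{equation}\label{diag}
M_r(\iota)\circ\mu\ \sim\bigoplus_{\kappa\in\widehat{E/E'}}\beta_\kappa,\qquad \beta_\kappa(u_g)=\kappa(g)u_g,
\end{equation}
where $\iota:C^*E'\to C^*E$ is the inclusion. Hence $\widehat{tx}(\chi|_{E'})=\sum_\kappa\hat x(\chi\kappa)$ in $\Lambda V$ for every $\chi\in\hat E$. Restriction maps $\widehat{E/E'}$ onto the dual of $T(E)/T(E')$. So all extensions of $\chi|_{T(E')}$ to $T(E)$ occur equally often in this sum.
\end{proof}

\begin{proposition}\label{limit}
Let $E_1\supset E_2\supset\cdots$ be subgroups of finite index in $G$. Put $T_\infty=\bigcap_nT(E_n)$ and $W=\bigcup_n[G:E_n]^{-1}\Lambda\bar E_n$. Then
\[
K_*\big(\varinjlim B_{E_n}\big)\cong C(\widehat{T_\infty},W).
\]
The image $\Phi(x)$ of $x\in K_*C^*E_n$ takes at $\zeta$ the value $[G:E_n]^{-1}$ times the mean of $\hat x$ over the characters of $T(E_n)$ that extend $\zeta$.
\end{proposition}

\begin{proof}
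Lemma \ref{transfer}, applied to constant functions, shows that the union defining $W$ is increasing. The same lemma shows that $\Phi$ is a well-defined map from the limit to $C(\widehat{T_\infty},\Lambda V)$.

Given $x\in K_*C^*E_n$, the function $\hat x$ factors through $\hat F$ for a finite subgroup $F\subset T(E_n)$. Choose $m\geq n$ with $F\cap E_m=F\cap T_\infty$, and let $y\in K_*C^*E_m$ be the transfer of $x$. Fix $\eta\in\widehat{T(E_m)}$. As $\chi$ runs through the extensions of $\eta$ to $T(E_n)$, the restriction $\chi|_F$ is uniformly distributed over the characters of $F$ that agree with $\eta$ on $F\cap T_\infty$. The same is true as $\chi$ runs through the extensions of $\eta|_{T_\infty}$. Therefore
\[
\hat y(\eta)=[G:E_m]\,\Phi(x)(\eta|_{T_\infty}).
\]
It follows that $\Phi(x)$ has values in $W$, and that $\Phi(x)=0$ implies $y=0$.

Finally, a continuous function $\widehat{T_\infty}\to W$ has finitely many values, all in $[G:E_m]^{-1}\Lambda\bar E_m$ for some $m$. Multiply it by $[G:E_m]$ and pull it back to $\widehat{T(E_m)}$. By Lemma \ref{KE} this gives a preimage.
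\end{proof}

If $b<\infty$, then $\theta$ induces an automorphism of $V$. We define $W^q$ and $\sigma_q$ as in the introduction, with $E_n=G_{[-n,n]}$.

\begin{theorem}\label{Kth}
\begin{itemize}
\item[(a)] Let $b<\infty$. For $i=0,1$ there is an exact sequence
\[
0\to\bigoplus_{q\equiv i\ (2)}\Coker(1-\sigma_q)\to K_i\A_\Pi\to\bigoplus_{q\not\equiv i\ (2)}\Ker(1-\sigma_q)\to0
\]
whose class in ${\rm Ext}$ is annihilated by $2$. The class of the unit is the image of $1\in W^0$.
\item[(b)] Let $b=\infty$, and let $T_+$ be the torsion subgroup of $\bigcap_{n\ge0}G_n$. Then
\[
K_*\A_\Pi\cong C\Big(\widehat{T_+},\ \bigcup_{n\ge0}[G:G_n]^{-1}\Lambda\bar G_n\Big),
\]
and the unit corresponds to the constant function $1$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) We have $B=\varinjlim B_{G_I}$. Since $G_\infty=0$, Proposition \ref{limit} gives $K_*B\cong\bigoplus_qW^q$, with $[1]\mapsto1$.

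The isomorphism $x\mapsto sxs^*$ between the full corners $f_1Bf_1$ and $f_{-1}Bf_{-1}$ induces an automorphism $\sigma$ of $K_*B$. For $1\in I$ and $g\in G_I$ we have $su_ge_Is^*=u_{\theta g}e_{I-1}$. So $\sigma$ is given by the maps $\theta_*:K_*C^*G_I\to K_*C^*G_{I-1}$. By (\ref{index}) and the formula for $\Phi$, it acts on $W^q$ as $\sigma_q$.

The six-term sequence of a Cuntz--Pimsner algebra \cite[Theorem 4.9]{P2} reads
\[
\cdots\to K_iB\xrightarrow{\,1-[\mathcal X]\,}K_iB\to K_i\A_\Pi\to K_{1-i}B\to\cdots,
\]
and here $[\mathcal X]=\sigma^{-1}$. As $1-\sigma^{-1}$ and $1-\sigma$ have the same kernel and image, we obtain the stated sequence.

For the extension class we borrow a device from the cohomology of semidirect products, known as Lieberman's trick. The automorphism $j$ of $\A_\Pi$ with $j(u_g)=u_{-g}$ and $j(s)=s$ preserves $B$ and $\mathcal X$. By naturality it acts on the exact sequence, and on $W^q$ it is multiplication by $(-1)^q$. Thus the endomorphism $1-(-1)^ij_*$ of $K_i\A_\Pi$ vanishes on the subgroup and induces multiplication by $2$ on the quotient. So multiplication by $2$ on the quotient lifts to a homomorphism into $K_i\A_\Pi$, which means that twice the class is zero.

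(b) The inclusion of the coefficient algebra in a Toeplitz--Pimsner algebra induces an isomorphism in $K$-theory \cite[Theorem 4.4]{P2}, \cite[Section 8]{Ka}. Now apply Proposition \ref{limit} to $B_+=\varinjlim B_{G_n}$.
\end{proof}

The sequence in (a) always splits after tensoring with $\Z[\frac12]$. Its right-hand term is torsion-free. It therefore splits over $\Z$ if that term is free or $2$-divisible, or if the left-hand term has bounded exponent. We also record a consequence of Lemma \ref{ind}(b):
\begin{equation}\label{W0}
W^0=\frac1{[G:G_I]}\,\Z\Big[\frac1d\Big],\qquad d=a_\infty b_\infty,\quad I\text{ sufficiently long.}
\end{equation}
Here $d>1$, since the $G_I$ are infinite and have trivial intersection.

\subsection{Examples}

\subsubsection{} Let $H$ be totally disconnected and $a<b<\infty$. Then $V=0$, so only $W^0$ contributes. We get $K_1\A_\Pi=0$ and $K_0\A_\Pi\cong\Z/l$, where $l$ is the largest divisor of $b_\infty-a_\infty$ that is prime to $d$. The unit is $c=[G:G_I]$ times a generator, with $I$ as in (\ref{W0}). Unital Kirchberg algebras in the UCT class are determined by $(K_0,[1],K_1)$, by the Kirchberg--Phillips theorem \cite{Ph}. Hence
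\[
\A_\Pi\cong M_c(\cO_{l+1}).
\]
For an endomorphism we have $a=1$, we can take $c=1$, and we obtain $\cO_b$. This identifies the algebras of all the linear endomorphisms of $\mathbb F_p[t]$ proposed in \cite[Section 2.1]{CV}.

\subsubsection{} Let $H=\T^n$. Then $\theta$ is the restriction of a matrix $M\in GL_n(\Q)$, and $b/a=|\det M|$. The condition $G_\infty=0$ holds if and only if no eigenvalue of $M$ is an algebraic unit. Indeed, the eigenvalues of $M$ on the lattice $G_\infty$ are units. Conversely, let $f$ be the minimal polynomial of a unit eigenvalue, and let $0\ne x\in\Q^n$ satisfy $f(M)x=0$. Then $\Z[M]x$ is finitely generated and invariant under $M^{\pm1}$, so a non-zero multiple of it lies in $G_1$ and hence in $G_\infty$.

Suppose in addition that $|\det M|$ is not an eigenvalue of $\Lambda^qM$ for any $0\le q<n$. The only possible kernel in Theorem \ref{Kth}(a) is then $W^n=\Z$, which occurs when $\det M>0$. So the sequence splits and gives the $K$-groups exactly.

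\section{The algebra of a polymorphism with equal indices}\label{fin}

Let now $a=b<\infty$. The group $G$ is a dense subgroup of the Cantor group $K=\varprojlim G/G_I$, and $B=C(K)\rtimes G$. The action is free, minimal and uniquely ergodic. So $B$ is simple and has a unique trace $\tau$, as in \cite[Section 2]{CV}. On $K_0B_{G_I}$, the map $\tau_*$ is the mean rank divided by $[G:G_I]$. Hence $\tau_*:K_0B\to\R$ is the projection onto the summand $W^0$.

Choose representatives $x_1=0,\dots,x_a$ of $G/G_1$ and $y_1=0,\dots,y_a$ of $G/G_{-1}$. Then
\begin{equation}\label{w}
w=\sum_iu_{y_i}su_{-x_i}
\end{equation}
is a unitary with $\mathcal X=Bw$. So $\A_\Pi=B\rtimes_\alpha\Z$ with $\alpha={\rm Ad}\,w$, and $\tau$ extends to a trace on $\A_\Pi$.

\begin{lemma}\label{trace}
$\tau$ is the only tracial state of $\A_\Pi$.
\end{lemma}

\begin{proof}
We must show that a tracial state $\tau'$ vanishes on each monomial $v$ of degree $k\ne0$. The partial maps $v$ and $\theta^k$ extend continuously to the closures of their domains in $K$. The fixed point set of $v$ in $K$ is empty or a coset of a closed subgroup fixed pointwise by $\theta^k$. That subgroup is not open, since it contains no $G_J$. So it has Haar measure zero.

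Let $Z_J\subset K$ be the union of the closures of the $J$-cells $Y$ with $p_Yvp_Y\ne0$. Since $\tau'(v)=\sum_Y\tau'(p_Yvp_Y)$ and $\tau'|_B=\tau$, the number $|\tau'(v)|$ is at most the measure of $Z_J$. As $J$ increases to $\Z$, the sets $Z_J$ decrease to a subset of the fixed point set. Hence $\tau'(v)=0$.
\end{proof}

\begin{lemma}\label{range}
$\tau_*(K_0\A_\Pi)=W^0$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the de la Harpe--Skandalis determinant. It has values in $\R/\tau_*(K_0B)=\R/W^0$ and is given by $\Delta(\prod e^{2\pi ih_j})=\sum\tau(h_j)$ for self-adjoint matrices $h_j$ over $B$. By Pimsner's theorem \cite[Theorem 3]{P1}, the map $[v]\mapsto\Delta(v\alpha(v^*))$ is well defined on the $\alpha$-invariant classes in $K_1B$, and its range is $\tau_*(K_0\A_\Pi)/W^0$. We show that it vanishes by constructing an $\alpha$-invariant extension of $\Delta$ to sufficiently many unitaries.

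We use only intervals $I$ that are long enough for Lemma \ref{ind}(b). A finite subgroup of $G_I$ embeds in some $G_I/G_J$, so its order divides a power of $d$. Consequently every clopen subset of $\widehat{G_I}$ has Haar measure in $\Z[1/d]$.

A unitary matrix $v$ over $B_{G_I}\cong M_{[G:G_I]}(C(\widehat{G_I}))$ has a pointwise determinant $\det_Iv:\widehat{G_I}\to\T$. Let $U_I$ be the group of those $v$ for which $\det_Iv=g\,e^{2\pi if}$ with $g\in G_I$ and $f$ real and continuous. Put
\[
\delta(v)=[G:G_I]^{-1}\int f\ \in\R/W^0 .
\]
To see that this is well defined, suppose that $g=e^{2\pi if}$. On the identity component, $f-f(1)$ is then a continuous homomorphism to $\R$, hence zero. So $g$ has finite order, and $f$ is locally constant with values in $\Z[1/d]$. Thus $\int f\in\Z[1/d]$, and (\ref{W0}) applies.

Next let $J\supset I$ and $r=[G_I:G_J]$. By (\ref{diag}),
\[
{\det}_Jv(\eta)=\prod_{\chi|_{G_J}=\eta}{\det}_Iv(\chi)=\pm\,\eta(rg)\exp\Big(2\pi i\sum_{\chi|_{G_J}=\eta}f(\chi)\Big).
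\]
The sign is the product of the values at $g$ of all characters of $G_I/G_J$. It can be negative only if $r$ is even, and then $\frac12\in\Z[1/d]$. Hence $U_I\subset U_J$, and $\delta$ is a homomorphism on $U=\bigcup_I U_I$.

For $1\in I$, the automorphism $\alpha$ maps $B_{G_I}$ onto $B_{G_{I-1}}$, and on the centres it is induced by $\theta$. It therefore preserves determinants, characters and Haar integrals. As the two indices are equal, $\delta\circ\alpha=\delta$.

By Proposition \ref{limit}, every class in $K_1B$ comes from $K_1C^*F$ for a finitely generated free subgroup $F$ of some $G_I$. A continuous map from the torus $\hat F$ to $\T$ is a character times an exponential. So the class has a representative $v\in U$. If it is $\alpha$-invariant, then $v\alpha(v^*)$ is, after stabilization, a product of exponentials over some $B_{G_J}$. On such products $\delta$ and $\Delta$ agree. Hence $\Delta(v\alpha(v^*))=\delta(v)-\delta(\alpha(v))=0$.
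\end{proof}

\begin{theorem}\label{finite}
If $a=b$, then $\A_\Pi$ has a unique tracial state $\tau$, is $\mathcal Z$-stable and has real rank zero. We have $K_0\A_\Pi=W^0\oplus\Ker\tau_*$ with unit $(1,0)$, and a non-zero element is positive exactly when its first coordinate is strictly positive. Two such algebras are isomorphic if and only if they have the same subgroup $W^0\subset\Q$, isomorphic groups $\Ker\tau_*$ and isomorphic groups $K_1$.
\end{theorem}

\begin{proof}
A free minimal action of a countably infinite abelian group on the Cantor set has a $\mathcal Z$-stable crossed product; see \cite{KN}, which covers all elementary amenable groups. So $B$ is $\mathcal Z$-stable. We now apply \cite[Theorem C]{Sz}. On a separable, simple, unital, nuclear, $\mathcal Z$-stable algebra with unique trace, every action or cocycle action of a countable amenable group is cocycle conjugate to its tensor product with ${\rm id}_{\mathcal Z}$. Hence $B\rtimes_\alpha\Z$ is $\mathcal Z$-stable.

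By \cite{Ro}, in a simple, unital, exact, $\mathcal Z$-stable algebra with unique trace, the order on $K_0$ is the strict order given by the trace. Such an algebra has real rank zero if $\tau_*(K_0)$ is dense in $\R$, which holds by (\ref{W0}).

Since $\sigma_0=1$, the group $W^0$ embeds in $K_0\A_\Pi$. By Lemma \ref{range}, $\tau_*$ is a retraction onto it. Finally, separable, simple, unital, nuclear, $\mathcal Z$-stable algebras with unique trace in the UCT class are classified by $(K_0,K_0^+,[1],K_1)$, see \cite[Corollary E]{TWW}.
\end{proof}

\subsection{Examples}\label{ex2}

\subsubsection{} Let $G=\Z[\sqrt{-5}]$, so that $H=\T^2$. Let $\theta$ be multiplication by $(2+\sqrt{-5})/3$ on its largest domain. With $\mathfrak p=(3,2+\sqrt{-5})$ and its conjugate $\mathfrak q$ we have $G_{[-m,n]}=\mathfrak p^m\mathfrak q^n$ and $a=b=3$.

This polymorphism is not a quotient $\varphi\psi^{-1}$ of commuting endomorphisms. Such a $\psi$ would commute with $\theta$, hence be multiplication by a ring element, whereas $G_1=\mathfrak q$ is not principal.

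We find $W^0=\Z[\frac13]$, $W^1=\Z[\sqrt{-5},\frac13]$ and $W^2=\Z$, with $\sigma_0=\sigma_2=1$. The map $1-\sigma_1$ is multiplication by $(1-\sqrt{-5})/3$, which is injective with cokernel $\Z/2$. Therefore
\[
K_0\A_\Pi\cong\Z[\tfrac13]\oplus\Z,\qquad K_1\A_\Pi\cong\Z[\tfrac13]\oplus\Z\oplus\Z/2 .
\]

\subsubsection{} Let $G=\Z^2$ and $\theta(x,2y)=(2x,y)$. Both $\bigcap_{n\geq0}G_n$ and $\bigcap_{n\geq0}G_{-n}$ are non-zero, so exactness fails in both directions. Nevertheless $G_\infty=0$, and $\A_\Pi$ is simple. Here $1-\sigma_1$ is invertible on $W^1=\Z[\frac12]^2$, and $K_0\A_\Pi\cong K_1\A_\Pi\cong\Z[\frac12]\oplus\Z$.

\section{Families of polymorphisms}\label{fam}

Let $\Theta$ be a countable family of algebraic polymorphisms of $H$, each with both indices finite. They need not commute or be totally nondeterministic. Let $\A_\Theta$ be generated by $C(H)$ and their Markov operators.

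Let $S$ be the monoid generated by the dual partial isomorphisms and their inverses, and let $\mathcal C$ be the set of domains of elements of $S$. It consists of subgroups of finite index and is closed under finite intersections. Identifying two elements of $S$ when they agree on a member of $\mathcal C$, we obtain a group $\Gamma$. For $H=\T^n$ it is the subgroup of $GL_n(\Q)$ generated by the matrices of the family. For endomorphisms, the role of amenability in the next theorem was discovered by Bruce and Li \cite{BL}.

\begin{theorem}
$\A_\Theta$ is simple if and only if $\bigcap\mathcal C=0$ and $\Gamma$ is amenable. In this case it is nuclear and satisfies the UCT. It is then purely infinite if some member of $\Theta$ has $a\ne b$. Otherwise it is $\mathcal Z$-stable and has a unique tracial state.
\end{theorem}

\begin{proof}
Every element of $S$ restricts to an automorphism of $\bigcap\mathcal C$. If this group is non-zero, the first argument for Proposition \ref{nec} shows that $\A_\Theta$ is not simple. So let $\bigcap\mathcal C=0$, and put $K=\varprojlim_{E\in\mathcal C}G/E$.

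Each $\eta\in S$ extends to an isomorphism between open subgroups of $K$. Let $\cG$ be the groupoid of germs of the maps $z\mapsto y+\eta(z-x)$, $x,y\in G$. A germ determines the class $[\eta]$, and this defines a continuous cocycle $\cG\to\Gamma$ with kernel $K\rtimes G$. The unit space is closed in this closed subgroupoid, so $\cG$ is Hausdorff. It is minimal and effective. The representation $\pi$ of $C^*(\cG)$ on $\ell^2G$, given by the orbit $G$ of $0$, has image $\A_\Theta$.

The proof of Lemma \ref{pinch} applies to any of these affine maps none of whose germs is a unit, because such a map cannot fix all points of a coset of a member of $\mathcal C$. Consequently $\|P(x)\|\le\|\pi(x)\|$ for the expectation $P:C^*(\cG)\to C(K)$. So the regular representations of $\cG$ factor through $\A_\Theta$. The one at $0$ acts on $\ell^2G\otimes\ell^2\Gamma$. It sends the partial isometry $s_\eta$ defined by $\eta$ to $s_\eta\otimes\lambda_{[\eta]}$, where $\lambda$ is the regular representation of $\Gamma$.

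If $\A_\Theta$ is simple, this representation is isometric. All $s_\eta$ fix $\xi_0$, so for $\eta_1,\dots,\eta_n\in S$ we get
\[
n=\Big\|\sum_is_{\eta_i}\Big\|=\Big\|\sum_is_{\eta_i}\otimes\lambda_{[\eta_i]}\Big\|\le\Big\|\sum_i\lambda_{[\eta_i]}\Big\| .
\]
The inequality follows by taking pointwise norms in $\ell^2(\Gamma,\ell^2G)$. By Kesten's criterion, $\Gamma$ is amenable.

Conversely, let $\Gamma$ be amenable. A groupoid with a continuous cocycle into a discrete amenable group is amenable if the kernel is \cite[Corollary 4.5]{RW}. So $\cG$ is a second countable Hausdorff \'etale groupoid that is amenable, minimal and effective. The C*-algebra of such a groupoid is nuclear and simple \cite[Theorem 5.1]{BCFS}, and satisfies the UCT \cite{Tu}. In particular $\pi$ is an isomorphism.

Suppose that $a<b$ for some $\theta$ in the family or inverse to a member of it. As in Theorem \ref{simple}, every non-zero hereditary subalgebra contains a projection equivalent to the projection $e_E$ onto $\ell^2E$, for some $E\in\mathcal C$ in the domain of $\theta$. Now $e_E$ is equivalent to $e_{\theta E}$. By (\ref{index}), $\theta E$ contains fewer cosets of $E\cap\theta E$ than $E$ does. So $e_E$ is infinite, and $\A_\Theta$ is purely infinite.

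Suppose finally that $a=b$ for all members. By (\ref{index}), the domain and the range of each $\eta\in S$ have the same index. Formula (\ref{w}) thus gives a unitary of each degree $\gamma\in\Gamma$. These unitaries exhibit $\A_\Theta$ as the crossed product of $C(K)\rtimes G$ by a cocycle action of $\Gamma$. It is $\mathcal Z$-stable by the results quoted in the proof of Theorem \ref{finite}, and the unique trace of $C(K)\rtimes G$ extends to it. If $[\eta]\ne1$, the fixed subgroup of $\eta$ in $K$ is not open. So the proof of Lemma \ref{trace} shows that the extension is unique.
\end{proof}

\end{document}
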